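\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{main}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\defeq}{\coloneqq}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
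\newcommand{\Cpx}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hgy}{\mathrm{H}}
\newcommand{\NO}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}

\title[A short proof of reduction by stages]{A short proof of reduction by stages for affine W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genra and Juillard proved that, when two nilpotent elements of a simple Lie algebra have compatible good gradings, the affine W-algebra of the second is a quantum Hamiltonian reduction of the affine W-algebra of the first. We give a short algebraic proof of this theorem, under the same hypotheses and at every level.

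The main step is a change of variables: the exponential of one zero mode splits a $\beta\gamma bc$-system with trivial cohomology off a BRST complex. It replaces the use of Slodowy slices, arc spaces and the Li filtration. The same argument extends a theorem of Fasquel and Nakatsuka from generic levels to all levels.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Each affine W-algebra of a simple Lie algebra is defined by its own quantum Hamiltonian reduction of the affine vertex algebra. \emph{Reduction by stages} is the statement that one of these reductions can be performed in two steps, with another W-algebra in the middle. In this paper, we prove the reduction by stages theorem of Genra and Juillard \cite{GJ25} by a direct comparison of BRST complexes.

\subsection{Context}

Let $\g$ be a finite-dimensional simple complex Lie algebra, $f$ a nilpotent element with a good grading, and $k$ a complex number. Feigin and Frenkel \cite{FF90}, and in general Kac, Roan and Wakimoto \cite{KRW03}, attach to these data a BRST complex $\Cpx_f$. Kac and Wakimoto \cite{KW04} showed that its cohomology lives in degree zero. This cohomology is the \emph{affine W-algebra} $\W^k(\g,f)$. The basic properties of $\Cpx_f$, recalled in Theorem~\ref{thm:KW}, are the only facts about W-algebras that our proofs take from the literature.

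\subsection{Reduction by stages}

Madsen and Ragoucy \cite{MR97} studied two-step reductions with a double complex, notably for hook-type nilpotent elements in type A. The analogous question for Slodowy slices and finite W-algebras was considered by Morgan \cite{Mor14} and by Genra and Juillard \cite{GJ24}. At generic level, reductions by stages were obtained by Fasquel and Nakatsuka \cite{FN25} through Wakimoto realisations, and by Butson and Nair \cite{BN25} in type A through chiral quantisation.

The theorem of \cite{GJ25} holds at all levels and allows gradings that are not even. We know no other proof in this generality. The argument there establishes a general vanishing theorem for BRST cohomology, which controls the Li filtration by means of two Hamiltonian gradings. That theorem is applied to a series of complexes, and the maps between their cohomologies are shown to be bijective by passing to arc spaces of Slodowy slices, where the geometry of \cite{GJ24} is used and extended.

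\subsection{Main results} \label{sub:main}

For $i=1,2$, let $f_i$ be a nilpotent element of $\g$ with a good grading $\g=\bigoplus_{\delta\in\Z}\g^{(i)}_\delta$. Assume that the two gradings are defined by elements $H_1,H_2$ of the same Cartan subalgebra. Put $\g_{r,s}\defeq\g^{(1)}_r\cap\g^{(2)}_s$ and $f_0\defeq f_2-f_1$. The hypotheses of \cite{GJ25} are
\begin{equation}\tag{$\bigstar$}\label{star}
\begin{split}
&\g^{(1)}_{\geqslant2}\subseteq\g^{(2)}_{\geqslant1}\subseteq\g^{(1)}_{\geqslant0},\qquad f_0\in\g_{0,-2},\\
&\g^{(1)}_1=\g_{1,0}\oplus\g_{1,1}\oplus\g_{1,2},\qquad
\g^{(2)}_1=\g_{0,1}\oplus\g_{1,1}\oplus\g_{2,1}.
\end{split}
\end{equation}
They provide a nilpotent subalgebra $\n_0$ of $\g^{(1)}_0\cap\g^{f_1}$ with a character (Proposition~\ref{prop:linear}). The currents of $\n_0$ lie in $\W^k(\g,f_1)$, and we denote the corresponding BRST complex by $\Cpx_0$. It is the complex of \cite[Theorem 5.3.4]{GJ25}.

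\begin{main}[Theorem~\ref{thm:stages}; {\cite[Theorem 1]{GJ25}}] \label{main:stages}
Under the conditions \eqref{star}, for every $k$ in $\C$, there is an isomorphism of vertex algebras
$$\Hgy^\bullet(\Cpx_0)\cong\delta_{\bullet=0}\,\W^k(\g,f_2).$$
\end{main}

The proof consists of three quasi-isomorphisms of differential graded vertex algebras:
\begin{equation}\label{eq:zigzag}
\Cpx_0\longrightarrow\widetilde\Cpx\longleftarrow\Cpx_\m\longrightarrow\Cpx_{f_2}.
\end{equation}
Here $\widetilde\Cpx$ is the total complex of the two successive reductions, and $\Cpx_\m$ imposes only the constraints common to $\widetilde\Cpx$ and $\Cpx_{f_2}$. The first arrow is an inclusion, treated by the Poincar\'e--Birkhoff--Witt (PBW) theorem and a finite induction (Theorem~\ref{thm:total}). The other two are instances of the following result.

\begin{main}[Theorem~\ref{thm:cancel}] \label{main:cancel}
Consider a BRST complex for a nilpotent Lie algebra $\m\oplus\C x$, where $\m$ is an ideal. Suppose, roughly, that it contains a $\beta\gamma$-system, that the constraint attached to $x$ is $x+\beta$, and that $\beta$ occurs in no other constraint. Then it is isomorphic, as a differential graded vertex algebra, to the tensor product of the BRST complex for $\m$ obtained by setting $\gamma=0$ and a $\beta\gamma bc$-system with cohomology $\C$.
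\end{main}

The reason is the following. If $b,c$ are the ghosts of $x$, then $d\gamma=c$ and $db=\beta+X$, where $X$ is a current commuting with itself. The automorphism $\exp(\NO{X\gamma}_{(0)})$ sends $\beta+X$ to $\beta$. After conjugation, the differential preserves the $\beta\gamma bc$-system, so it also preserves the commutant of this system.

Theorem~\ref{main:cancel} does not involve the conditions \eqref{star}, and it has a second application.

\begin{main}[Theorem~\ref{thm:FN}] \label{main:FN}
The reduction by stages of \cite[Theorem 1.1]{FN25}, proved there for generic $k$, holds for every $k$ in $\C$, and the cohomology vanishes in nonzero degrees.
\end{main}

\subsection{Relation to earlier work}

The algebra $\n_0$, the complexes in \eqref{eq:zigzag} and the linear algebra of Proposition~\ref{prop:linear} come from \cite[Section 5]{GJ25}; we reprove what we need. Our contribution is the way these complexes are compared. The double complex goes back to \cite{MR97}, and Lemma~\ref{lem:PBW} adapts the tensor decomposition of de Boer and Tjin \cite{dBT94} and of \cite[Section 4]{KW04}.

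The factor removed in Theorem~\ref{main:cancel} is a quartet in the sense of Kugo and Ojima \cite{KO79}. Simplifying a BRST differential by conjugation is a familiar device in physics. For W-algebras, Arakawa, Creutzig and Feigin \cite{ACF22} use a different automorphism to decouple an integrable vertex algebra. Theorem~\ref{main:cancel} can also be seen as a chiral analogue of the change of isotropic subspace of Gan and Ginzburg \cite{GG02}, and of root exchange for Whittaker models \cite{GRS11,GGS17}.

\subsection{Outline}

Section~\ref{sec:brst} contains definitions and standard facts. Theorem~\ref{main:cancel} is proved in Section~\ref{sec:cancel}, and the first arrow of \eqref{eq:zigzag} is treated in Section~\ref{sec:total}. Theorems~\ref{main:stages} and~\ref{main:FN} are deduced in Section~\ref{sec:stages}.

\subsection{Notation and convention}

We work over $\C$ and the level $k$ is arbitrary. The normalised Killing form of $\g$ is $(\bullet|\bullet)$, and $\g^f$ is the centraliser of $f$. In a vertex superalgebra, $\One$ is the vacuum, $\partial$ is the translation operator, and $a_{(n)}$ are the modes of $a$. Recall that $a_{(0)}$ is a derivation of all $n$-th products. A \emph{dg vertex algebra} is a $\Z$-graded vertex superalgebra with an odd derivation of degree one and square zero. Its cohomology is a graded vertex superalgebra.

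\section{BRST complexes and affine W-algebras} \label{sec:brst}

We fix notation for free fields in Subsection~\ref{sub:free}, define the complexes we use in Subsection~\ref{sub:data}, and recall the results of \cite{KRW03,KW04} in Subsection~\ref{sub:W}.

\subsection{Examples of vertex superalgebras} \label{sub:free}

The affine vertex algebra $\V^k(\g)$ is generated by $\g$, with $[x_\lambda y]=[x,y]+k(x|y)\lambda$. For a symplectic space $(E,\omega)$, the Weyl vertex algebra $\A(E)$ has even generators $\psi_v$, linear in $v\in E$, with $[\psi_v{}_\lambda\psi_w]=\omega(v,w)$. For a subspace $S$ of $E$, we write $\A(S)$ for the subalgebra generated by the $\psi_v$ with $v\in S$.

For a finite-dimensional space $\n$, the Clifford vertex superalgebra $\F(\n)$ has odd generators $\phi_x$ of degree $-1$ and $\phi^*_\xi$ of degree $1$, linear in $x\in\n$ and $\xi\in\n^*$. They satisfy $[\phi_x{}_\lambda\phi^*_\xi]=\xi(x)$, and generators of the same degree have zero bracket. A basis $\{x_i\}$ of $\n$ and its dual basis give generators $\phi_i,\phi_i^*$.

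Each of these algebras has a PBW basis, formed by the ordered monomials in the negative modes of the generators, applied to $\One$.

Take bases of $E$ with $\omega(v_i,v^j)=\delta_{ij}$. For $y\in\mathfrak{sp}(E)$, put
$$q(y)\defeq-\frac12\sum_i\NO{\psi_{v^i}\psi_{yv_i}}.$$
Wick's formula gives
\begin{equation}\label{eq:q}
[q(y)_\lambda\psi_v]=\psi_{yv},\qquad [q(y)_\lambda q(z)]=q([y,z])-\frac{\lambda}{2}\tr_E(yz).
\end{equation}

The \emph{$\beta\gamma bc$-system} is $\K\defeq\A(\C^2)\otimes\F(\C)$. Its generators $\beta,\gamma,b,c$ have degrees $0,0,-1,1$ and satisfy $[\beta_\lambda\gamma]=[b_\lambda c]=1$. We equip it with the differential $\NO{\beta c}_{(0)}$, which sends $b$ to $\beta$ and $\gamma$ to $c$. As a complex, $\K$ is the graded symmetric algebra of the acyclic complex spanned by the negative modes of its generators. The following standard fact therefore applies to it.

\begin{lemma}\label{lem:Koszul}
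Let $L$ be an acyclic complex of vector spaces and $M$ any complex. The inclusion of $M$ in $\Sym(L)\otimes M$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Choose $h$ of degree $-1$ with $dh+hd=1$ on $L$, and extend it to an odd derivation of $\Sym(L)$. On $\Sym^r(L)\otimes M$, the superbracket $[d,h\otimes1]$ is multiplication by $r$. So this summand is acyclic for $r\geqslant1$.
\end{proof}

\subsection{BRST complexes} \label{sub:data}

\begin{definition}
A \emph{reduction datum} $(\n,E,\theta)$ consists of a Lie subalgebra $\n$ of $\g$ whose elements are nilpotent, a subspace $E$ of $\g$ with a symplectic form $\omega$, and a linear map $\theta:\n\to\A(E)$ such that $[\theta(x)_\lambda\theta(y)]=\theta([x,y])$.
\end{definition}

Given such a datum and a basis $\{x_i\}_{i\in I}$ of $\n$, set
\begin{gather*}
\Cpx(\n,E,\theta)\defeq\V^k(\g)\otimes\A(E)\otimes\F(\n),\\
Q\defeq\sum_{i\in I}\NO{(x_i+\theta(x_i))\phi_i^*}-\frac12\sum_{i,j\in I}\NO{\phi_{[x_i,x_j]}\phi_i^*\phi_j^*},\qquad d\defeq Q_{(0)}.
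\end{gather*}
The element $Q$ does not depend on the basis. By Engel's theorem, the form $(\bullet|\bullet)$ and the Killing form of $\n$ both vanish on $\n$. So $d^2=0$: this is the usual semi-infinite complex of $\n[t,t^{-1}]$ with coefficients in $\V^k(\g)\otimes\A(E)$ \cite{Fei84}. It is a dg vertex algebra, and Wick's formula gives
\begin{equation}\label{eq:dphi}
d\phi_x=x+\theta(x)+\sum_{j\in I}\NO{\phi_{[x,x_j]}\phi_j^*}\qquad\text{for }x\in\n.
\end{equation}

Suppose that $\n=\n'\oplus\n''$, where $\n'$ is an ideal and $\n''$ is a subalgebra, and take an adapted basis indexed by $I=I'\sqcup I''$. Sorting the terms of $Q$ according to their indices gives
\begin{equation}\label{eq:split}
\begin{split}
Q=Q_{\n'}&+\sum_{i\in I''}\NO{\Big(x_i+\theta(x_i)+\sum_{j\in I'}\NO{\phi_{[x_i,x_j]}\phi_j^*}\Big)\phi_i^*}\\
&-\frac12\sum_{i,j\in I''}\NO{\phi_{[x_i,x_j]}\phi_i^*\phi_j^*},
\end{split}
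\end{equation}
where $Q_{\n'}$ is the element attached to $(\n',E,\theta|_{\n'})$. No normal ordering correction appears, because in the mixed terms $\phi_i^*$ is the only factor lying in $\F(\n'')$.

\subsection{Affine W-algebras} \label{sub:W}

A Lie algebra grading $\g=\bigoplus_{\delta\in\Z}\g_\delta$ is \emph{good} for $f\in\g_{-2}$ if $\ad f:\g_\delta\to\g_{\delta-2}$ is injective for $\delta\geqslant1$ and surjective for $\delta\leqslant1$. Put $\chi\defeq(f|\bullet)$. Then $\omega(v,w)\defeq\chi([v,w])$ is a symplectic form on $\g_1$. The formulas
$$\theta_f(x)\defeq\psi_x\quad\text{for }x\in\g_1,\qquad\theta_f(x)\defeq\chi(x)\One\quad\text{for }x\in\g_{\geqslant2}$$
define a reduction datum $(\g_{\geqslant1},\g_1,\theta_f)$. We denote its complex by $(\Cpx_f,d_f)$. By definition, $\W^k(\g,f)\defeq\Hgy^0(\Cpx_f)$. We always compute a W-algebra with the good grading at hand; its isomorphism class is known not to depend on this choice.

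Let $\{x_j\}_{j\in I}$ be a basis of $\g_{\geqslant1}$, and let $u\mapsto u_+$ be the graded projection of $\g$ onto $\g_{\geqslant1}$. Put
$$J^u\defeq u+\sum_{j\in I}\NO{\phi_{[u,x_j]_+}\phi_j^*}\qquad\text{for }u\in\g_{\leqslant0}.$$
Let $\Pos_f$ be the vertex subalgebra of $\Cpx_f$ generated by the $J^u$, the $\psi_v$ and the $\phi_j^*$. It lies in nonnegative degrees. The Lie algebra $\g^\natural\defeq\g_0\cap\g^f$ acts on $\g_1$ preserving $\omega$, so $q(y)$ is defined for $y\in\g^\natural$.

\begin{theorem}[{\cite{KRW03}, \cite[Theorem 2.1, (4.2)--(4.5), Theorem 4.1]{KW04}}] \label{thm:KW}
The following hold at every level.
\begin{enumerate}
\item The subalgebra $\Pos_f$ is stable under $d_f$. It is spanned by the ordered monomials in the negative modes of its generators, applied to $\One$.
\item For $n\neq0$, $\Hgy^n(\Pos_f)=\Hgy^n(\Cpx_f)=0$. The inclusion of $\Pos_f$ in $\Cpx_f$ identifies $\Pos_f^0\cap\Ker d_f$ with $\W^k(\g,f)$.
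\item For $y\in\g^\natural$, the element $J^{\{y\}}\defeq J^y+q(y)$ belongs to $\Pos_f^0\cap\Ker d_f$. One has $[J^{\{y\}}{}_\lambda J^{\{z\}}]=J^{\{[y,z]\}}+\tau(y,z)\lambda$, where $\tau$ is a linear combination of the trace forms of $\g^\natural$ on $\g$, $\g_0$ and $\g_1$.
\end{enumerate}
\end{theorem}

\section{Cancellation theorem for BRST complexes} \label{sec:cancel}

We give the precise form of Theorem~\ref{main:cancel} in Subsection~\ref{sub:cancel} and prove it in Subsection~\ref{sub:cancel-proof}.

\subsection{Statement} \label{sub:cancel}

\begin{theorem}\label{thm:cancel}
Let $(\n,E,\theta)$ be a reduction datum, with vector space decompositions $\n=\m\oplus\fu$ and $E=E'\oplus\fl\oplus\fu$. Make the following assumptions:
\begin{enumerate}
\item[(a)] $[\n,\n]\subseteq\m$,
\item[(b)] $\fl$ and $\fu$ are isotropic and orthogonal to $E'$,
\item[(c)] $\theta(x)\in\psi_x+\C\One$ for $x\in\fu$, and $\theta(\m)\subseteq\A(E'\oplus\fl)$.
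\end{enumerate}
Let $\theta':\m\to\A(E')$ be obtained from $\theta|_\m$ by setting $\psi_w=0$ for all $w\in\fl$. Then there is an isomorphism of dg vertex algebras
$$\Cpx(\n,E,\theta)\cong\Cpx(\m,E',\theta')\otimes\K^{\otimes\dim\fu}.$$
In particular, there is a quasi-isomorphism of dg vertex algebras from $\Cpx(\m,E',\theta')$ to $\Cpx(\n,E,\theta)$.
\end{theorem}

By (b), the space $E'$ is symplectic, $\omega$ pairs $\fu$ perfectly with $\fl$, and the $\psi_w$ for $w\in\fl$ are central in $\A(E'\oplus\fl)$. Setting them to zero is thus a vertex algebra homomorphism, and $(\m,E',\theta')$ is a reduction datum. The last assertion of the theorem follows from the isomorphism and Lemma~\ref{lem:Koszul}.

\subsection{Proof of the cancellation theorem} \label{sub:cancel-proof}

Suppose first that $\fu=\C x$ and $\fl=\C w$, with $\omega(x,w)=1$. Let $\xi\in\n^*$ vanish on $\m$ and satisfy $\xi(x)=1$. The elements
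$$\beta\defeq\psi_x,\qquad\gamma\defeq\psi_w,\qquad b\defeq\phi_x,\qquad c\defeq\phi_\xi^*$$
generate a copy of $\K$. As graded vertex superalgebras,
$$\Cpx(\n,E,\theta)=\B\otimes\K,\qquad\text{where}\quad\B\defeq\Cpx(\m,E',\theta').$$
Denote by $Q'$ the BRST element of $\B$. Let $\Gamma$ be the commutative subalgebra generated by $\gamma$, and let $\varepsilon:\B\otimes\Gamma\to\B$ be the homomorphism that fixes $\B$ and kills $\gamma$.

Write $\theta(x)=\beta+\kappa\One$ and choose a basis $\{x_j\}$ of $\m$. By \eqref{eq:split} and assumption (c),
\begin{equation}\label{eq:Q}
Q=R+\NO{(\beta+X)c},\qquad R\in\B\otimes\Gamma,\qquad\varepsilon(R)=Q',
\end{equation}
where $X\defeq x+\kappa\One+\sum_j\NO{\phi_{[x,x_j]}\phi_j^*}$ belongs to $\B$. Since $R$ commutes with $b$ and $\gamma$, we get
\begin{equation}\label{eq:db}
db=\beta+X,\qquad d\gamma=c.
\end{equation}

\begin{lemma}\label{lem:sigma}
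The derivation $D\defeq\NO{X\gamma}_{(0)}$ is locally nilpotent. The automorphism $\sigma\defeq\exp(D)$ of $\B\otimes\K$ preserves degrees, fixes $\gamma,b,c$ and sends $\beta+X$ to $\beta$. It preserves $\B\otimes\Gamma$, and $\varepsilon\circ\sigma=\varepsilon$ on this subalgebra.
\end{lemma}

\begin{proof}
By \eqref{eq:db}, $[b_\lambda db]=0$. Applying $d$ gives $[db_\lambda db]=0$, that is, $[X_\lambda X]=0$.

We have $D=\sum_{n\in\Z}X_{(n)}\otimes\gamma_{(-n-1)}$. Hence $D$ kills $X$, $\gamma$, $b$, $c$ and the $\psi_v$ for $v\in E'$. On the remaining generators, with $u\in\g$, $y\in\m$ and $\eta\in\m^*$,
\begin{align*}
D\beta&=-X, & Du&=\NO{[x,u]\gamma}+k(x|u)\,\partial\gamma,\\
D\phi_y&=\NO{\phi_{[x,y]}\gamma}, & D\phi^*_\eta&=-\NO{\phi^*_{\eta\circ\ad x}\gamma}.
\end{align*}
As $\ad x$ is nilpotent, every generator is killed by a power of $D$. By the Leibniz rule, so is every element. Thus $\sigma$ is an automorphism of degree zero. It fixes $X,\gamma,b,c$ and sends $\beta$ to $\beta-X$.

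Finally, $\NO{X\gamma}$ lies in the ideal $\Ker\varepsilon$ of $\B\otimes\Gamma$. So $D$ maps $\B\otimes\Gamma$ into $\Ker\varepsilon$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Keep the assumption $\dim\fu=1$, and put $d'\defeq\sigma d\sigma^{-1}$. By \eqref{eq:db} and Lemma~\ref{lem:sigma}, $d'b=\beta$ and $d'\gamma=c$, whence $d'\beta=d'c=0$. So $d'$ preserves $\K$ and restricts to the differential of $\K$.

Take $a\in\B$. For $z\in\K$ homogeneous and $n\geqslant0$,
$$\pm z_{(n)}d'a=d'(z_{(n)}a)-(d'z)_{(n)}a=0.$$
Up to sign, the nonnegative modes of $\beta,\gamma,b,c$ act on the superpolynomial algebra $\K$ as the partial derivatives in all its variables. Their common kernel in $\B\otimes\K$ is $\B$, so $d'a\in\B$.

On the other hand, \eqref{eq:Q} gives $\sigma(Q)=\sigma(R)+\NO{\beta c}$, and therefore $d'a=\sigma(R)_{(0)}a$. Consequently,
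$$d'a=\varepsilon(d'a)=\big(\varepsilon\sigma(R)\big)_{(0)}a=\varepsilon(R)_{(0)}a=Q'_{(0)}a.$$
So $d'$ is the tensor product differential of $\B\otimes\K$, and $\sigma$ is the required isomorphism.

In general, argue by induction on $r=\dim\fu$, the case $r=0$ being trivial. Take dual bases $u_1,\dots,u_r$ of $\fu$ and $w_1,\dots,w_r$ of $\fl$. The case just proved applies to $x=u_1$ and $w=w_1$, with $\m\oplus\Span\{u_i\}_{i\geqslant2}$ and $E'\oplus\Span\{u_i,w_i\}_{i\geqslant2}$ in place of $\m$ and $E'$. The resulting datum satisfies (a), (b) and (c) for the original $\m$ and $E'$, with $r-1$ in place of $r$, and it yields the same map $\theta'$.
\end{proof}

\begin{example}
For the minimal nilpotent element of $\mathfrak{sl}_3$ with its Dynkin grading, $\n$ has a basis $x,y,z$ with $[x,y]=z$ and $\chi(z)=1$. Take $\fu=\C x$ and $\fl=\C y$, and index the dual ghosts by this basis. Then $X=x+\NO{\phi_z\phi_y^*}$ and $R=\NO{(y+\gamma)\phi_y^*}+\NO{(z+\One)\phi_z^*}$. One finds $DR=-\NO{\gamma\phi_y^*}$ and $D^2R=0$. So $\sigma$ erases $\gamma$ from $R$.
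\end{example}

\begin{remark}
For $\Cpx_f$ and an isotropic subspace $\fl$ of $\g_1$, Theorem~\ref{thm:cancel} applies with $\m=\fl^{\perp}\oplus\g_{\geqslant2}$, where $\fl^\perp$ is the $\omega$-orthogonal of $\fl$. This recovers the independence of the W-algebra from the isotropic subspace \cite[Section 4.4]{GJ25}; see \cite{AKM15} for an $\hbar$-adic version.
\end{remark}

\section{The total complex of two reductions} \label{sec:total}

This section concerns one nilpotent element $f$ with a good grading. We define a reduction of $\W^k(\g,f)$ in Subsection~\ref{sub:total}, and show in Subsection~\ref{sub:total-proof} that it is computed by a single reduction of $\V^k(\g)$.

\subsection{Construction and statement} \label{sub:total}

Let $\n_0$ be a subalgebra of $\g^\natural$ whose elements are nilpotent, with a basis $\{x_i\}_{i\in I_0}$, and let $\chi_0$ be a character of $\n_0$. By Engel's theorem, the trace forms in \eqref{eq:q} and in Theorem~\ref{thm:KW}(3) vanish on $\n_0$. The BRST complex of $\W^k(\g,f)$ for $(\n_0,\chi_0)$ is
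\begin{equation}\label{eq:C0}
\begin{gathered}
\Cpx_0\defeq\W^k(\g,f)\otimes\F(\n_0),\qquad d_0\defeq(Q_0)_{(0)},\\
Q_0\defeq\sum_{i\in I_0}\NO{\big(J^{\{x_i\}}+\chi_0(x_i)\One\big)\phi_i^*}-\frac12\sum_{i,j\in I_0}\NO{\phi_{[x_i,x_j]}\phi_i^*\phi_j^*}.
\end{gathered}
\end{equation}

The subalgebra $\widetilde\n\defeq\g_{\geqslant1}\oplus\n_0$ also consists of nilpotent elements. Define $\widetilde\theta:\widetilde\n\to\A(\g_1)$ by
$$\widetilde\theta(x)\defeq\theta_f(x)\quad\text{for }x\in\g_{\geqslant1},\qquad\widetilde\theta(y)\defeq q(y)+\chi_0(y)\One\quad\text{for }y\in\n_0.$$
Then $(\widetilde\n,\g_1,\widetilde\theta)$ is a reduction datum. Indeed, the brackets of $\n_0$ with $\n_0$ and with $\g_1$ are given by \eqref{eq:q}. For $y\in\n_0$ and $x\in\g_{\geqslant2}$, the required identity is $\chi([y,x])=0$, which holds because $[f,y]=0$.

Denote the complex of this datum by $(\widetilde\Cpx,\widetilde d)$. We have $\widetilde\Cpx=\Cpx_f\otimes\F(\n_0)$, and Theorem~\ref{thm:KW}(2) gives inclusions
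$$\Cpx_0\subseteq\widetilde\Pos\subseteq\widetilde\Cpx,\qquad\text{where}\quad\widetilde\Pos\defeq\Pos_f\otimes\F(\n_0).$$
Formula \eqref{eq:split} says that $\widetilde d=d_f+d_0$, where $d_0$ is now the zero mode of $Q_0$ on the whole of $\widetilde\Cpx$. Since $Q_0\in\Cpx_0$, the subalgebras $\Cpx_0$ and $\widetilde\Pos$ are stable under $\widetilde d$, and $\widetilde d=d_0$ on $\Cpx_0$.

\begin{theorem}\label{thm:total}
The inclusion of $\Cpx_0$ in $\widetilde\Cpx$ is a quasi-isomorphism of dg vertex algebras.
\end{theorem}

\subsection{Proof of the quasi-isomorphism} \label{sub:total-proof}

The theorem is the conjunction of the next two lemmas.

\begin{lemma}\label{lem:PBW}
The inclusion of $\widetilde\Pos$ in $\widetilde\Cpx$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Recall that $\{x_i\}_{i\in I}$ is a basis of $\g_{\geqslant1}$. Let $L$ be the acyclic complex with basis $e_{i,n}$ in degree $-1$ and $de_{i,n}$ in degree $0$, for $i\in I$ and $n<0$. The assignments
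$$e_{i,n}\longmapsto(\phi_i)_{(n)},\qquad de_{i,n}\longmapsto(\widetilde d\phi_i)_{(n)}=[\widetilde d,(\phi_i)_{(n)}]$$
define a map of complexes $L\to\End(\widetilde\Cpx)$. Composing operators and applying them to $\widetilde\Pos$, we get maps of complexes $L^{\otimes r}\otimes\widetilde\Pos\to\widetilde\Cpx$. Restriction to graded symmetric tensors gives a map of complexes
$$\mu:\Sym(L)\otimes\widetilde\Pos\longrightarrow\widetilde\Cpx$$
that extends the inclusion. By Lemma~\ref{lem:Koszul}, it suffices to show that $\mu$ is bijective.

Give weight $3$ to the generators $u\in\g$ and weight $1$ to the generators $\psi,\phi,\phi^*$. For $p\geqslant0$, let $G_p\subseteq\widetilde\Cpx$ be the span of the PBW monomials of total weight at most $p$. Every mode of a generator of weight $m$ maps $G_p$ into $G_{p+m}$. The space $\gr_G\widetilde\Cpx$ is the free supercommutative algebra on the negative modes of the generators, and these modes act on it by multiplication.

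The differences $J^u-u$ for $u\in\g_{\leqslant0}$, and $\widetilde d\phi_i-x_i$ for $i\in I$, are at most quadratic in $\psi,\phi,\phi^*$, the latter by \eqref{eq:dphi}. So their modes map $G_p$ into $G_{p+2}$. Hence, for $n<0$, the operators $J^u_{(n)}$ and $(\widetilde d\phi_i)_{(n)}$ act on $\gr_G\widetilde\Cpx$ as $u_{(n)}$ and $(x_i)_{(n)}$.

By Theorem~\ref{thm:KW}(1), the source of $\mu$ is spanned by the tensor products of a monomial of $\Sym(L)$ and an ordered monomial of $\widetilde\Pos$. In the leading term of the image of such a product, the first factor supplies the modes of $x_i$ and $\phi_i$ for $i\in I$, and the second supplies the modes of all the other generators. Up to sign, these leading terms run exactly once through the monomial basis of $\gr_G\widetilde\Cpx$. The filtration is exhaustive and bounded below, so $\mu$ sends a spanning family to a basis. Therefore it is bijective.
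\end{proof}

\begin{lemma}\label{lem:stairs}
The inclusion of $\Cpx_0$ in $\widetilde\Pos$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The quotient is $M=(\Pos_f/\W^k(\g,f))\otimes\F(\n_0)$. Write $M=\bigoplus_{p\geqslant0}M_p$ according to the degree of the first factor, and put $M_{-1}=0$. The operator $d_0$ preserves $p$. The operator $d_f$ raises $p$ by one, and it is exact on $M$ by Theorem~\ref{thm:KW}(2).

Let $z=z_0+\dots+z_p$ be a $\widetilde d$-cocycle, with $z_j\in M_j$. Then $d_fz_p=0$, so $z_p=d_fz'$ for some $z'\in M_{p-1}$. The cocycle $z-\widetilde dz'$ lies in $M_0\oplus\dots\oplus M_{p-1}$. By induction on $p$, $z$ is a coboundary. Thus $M$ is acyclic.
\end{proof}

\section{Reduction by stages for W-algebras} \label{sec:stages}

We construct $\n_0$ in Subsection~\ref{sub:linear}, prove Theorem~\ref{main:stages} in Subsection~\ref{sub:stages}, and prove Theorem~\ref{main:FN} in Subsection~\ref{sub:FN}.

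We return to the notation of Subsection~\ref{sub:main}. For $i=1,2$, put $\chi_i\defeq(f_i|\bullet)$ and let $\omega_i$ be the symplectic form on $\g^{(i)}_1$. Put $\g_{++}\defeq\bigoplus_{r,s\geqslant1}\g_{r,s}$. Throughout this section $f_0\in\g_{0,-2}$. Then $f_1=f_2-f_0$ has degree $-2$ for both gradings, that is, $f_1\in\g_{-2,-2}$. Therefore $\chi_1$ vanishes on every $\g_{r,s}$ other than $\g_{2,2}$, and $\chi_2-\chi_1$ vanishes on every $\g_{r,s}$ other than $\g_{0,2}$.

\subsection{Consequences of the conditions on the gradings} \label{sub:linear}

\begin{proposition}[compare {\cite[Section 5.1]{GJ25}}] \label{prop:linear}
Assume the conditions \eqref{star}.
\begin{enumerate}
\item For $\omega_1$, the spaces $\g_{1,0}$ and $\g_{1,2}$ are isotropic and orthogonal to $\g_{1,1}$.
\item The forms $\omega_1$ and $\omega_2$ agree on $\g_{1,1}$. For $\omega_2$, the space $S\defeq\g_{0,1}\oplus\g_{2,1}$ is symplectic and orthogonal to $\g_{1,1}$. It has a Lagrangian subspace of the form $\fa\oplus\g_{2,1}$ with $\fa\subseteq\g_{0,1}$.
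\item For any such $\fa$, the space $\n_0\defeq\fa\oplus\g_{0,\geqslant2}$ is a subalgebra of $\g^{(1)}_0\cap\g^{f_1}$ whose elements are nilpotent, and $\chi_0\defeq\chi_2|_{\n_0}$ is a character.
\item Put $\widetilde\n\defeq\g^{(1)}_{\geqslant1}\oplus\n_0$ and $\m\defeq\g_{++}\oplus\n_0$. Then
$$\widetilde\n=\m\oplus\g_{1,0},\qquad[\widetilde\n,\widetilde\n]\subseteq\m,\qquad\m=\g_{1,1}\oplus\fa\oplus\g_{2,1}\oplus\g^{(2)}_{\geqslant2}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The form $\omega_1$ can pair $\g_{1,s}$ with $\g_{1,s'}$ only if $s+s'=2$.

(2) The form $\omega_2$ can pair $\g_{r,1}$ with $\g_{r',1}$ only if $r+r'$ is $0$ or $2$, and in the second case it is given by $\chi_1([\bullet,\bullet])$. So it agrees with $\omega_1$ on $\g_{1,1}$. Moreover, $S$ is orthogonal to $\g_{1,1}$, hence symplectic, and $\g_{2,1}$ is isotropic. Any Lagrangian subspace of $S$ containing $\g_{2,1}$ has the stated form.

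(3) We have $[\n_0,\n_0]\subseteq\g_{0,\geqslant2}$ and $\n_0\subseteq\g^{(2)}_{\geqslant1}$, so $\n_0$ is a subalgebra of nilpotent elements. For degree reasons, $\chi_2([\n_0,\n_0])=\omega_2(\fa,\fa)=0$.

By duality, the first inclusion in \eqref{star} gives $\g^{(1)}_{\leqslant-2}\subseteq\g^{(2)}_{\leqslant-1}$. Hence $[f_1,\g_{0,\geqslant2}]\subseteq\g_{-2,\geqslant0}=0$. For $y\in\fa$ and $z\in\g_{2,1}$, we have $([f_1,y]|z)=\omega_2(y,z)=0$. Since $[f_1,y]$ lies in $\g_{-2,-1}$, which is dual to $\g_{2,1}$, it is zero.

(4) The conditions \eqref{star} give $\g^{(1)}_{\geqslant1}=\g_{++}\oplus\g_{1,0}$ and $\g^{(2)}_{\geqslant1}=\g_{++}\oplus\g_{0,\geqslant1}$. Together with the decomposition of $\g^{(2)}_1$, this proves the two equalities. The brackets $[\g^{(1)}_{\geqslant1},\g^{(1)}_{\geqslant1}]\subseteq\g^{(1)}_{\geqslant2}$ and $[\n_0,\g^{(1)}_{\geqslant1}]$ lie in $\g_{++}$, and $[\n_0,\n_0]\subseteq\n_0$. This proves the inclusion.
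\end{proof}

\subsection{Proof of reduction by stages} \label{sub:stages}

\begin{theorem}\label{thm:stages}
Assume the conditions \eqref{star} and take $(\n_0,\chi_0)$ as in Proposition~\ref{prop:linear}. Let $\Cpx_0=\W^k(\g,f_1)\otimes\F(\n_0)$ be the complex \eqref{eq:C0}. For every $k$ in $\C$, one has $\Hgy^n(\Cpx_0)=0$ for $n\neq0$, and $\Hgy^0(\Cpx_0)\cong\W^k(\g,f_2)$ as vertex algebras.
\end{theorem}

\begin{proof}
We construct the three arrows of \eqref{eq:zigzag}. The first one is given by Theorem~\ref{thm:total} for $f=f_1$, with $\widetilde\Cpx=\Cpx(\widetilde\n,\g^{(1)}_1,\widetilde\theta)$.

Define $\theta_\m:\m\to\A(\g_{1,1})$ by $\theta_\m(x)\defeq\psi_x$ on $\g_{1,1}$, and by $\theta_\m(x)\defeq\chi_2(x)\One$ on the other bihomogeneous components of $\m$. We show that Theorem~\ref{thm:cancel} reduces both $\widetilde\Cpx$ and $\Cpx_{f_2}$ to $\Cpx_\m\defeq\Cpx(\m,\g_{1,1},\theta_\m)$.

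For $\widetilde\Cpx$, take
$$E'=\g_{1,1},\qquad\fl=\g_{1,2},\qquad\fu=\g_{1,0}.$$
Assumptions (a) and (b) are parts (4) and (1) of Proposition~\ref{prop:linear}. For (c), only the terms $q(y)$ with $y\in\n_0$ need attention. Compute $q(y)$ in a bihomogeneous basis. If $v_i\in\g_{1,s}$, then $v^i\in\g_{1,2-s}$ and $[y,v_i]\in\g_{1,\geqslant s+1}$. So the term $\NO{\psi_{v^i}\psi_{[y,v_i]}}$ vanishes for $s=2$. For $s=0$ or $1$, both vectors lie in $\g_{1,1}\oplus\g_{1,2}$, and one of them lies in $\g_{1,2}$. Thus (c) holds, and $q(y)$ vanishes when we set $\psi_w=0$ for $w\in\fl$. The resulting map $\theta'$ is $x\mapsto\psi_x$ on $\g_{1,1}$, zero on $\g_{1,2}$, $\chi_1$ on $\g^{(1)}_{\geqslant2}$ and $\chi_0$ on $\n_0$. On the last three spaces it agrees with $\chi_2$, so $\theta'=\theta_\m$. This gives the second arrow.

For $\Cpx_{f_2}=\Cpx(\g^{(2)}_{\geqslant1},\g^{(2)}_1,\theta_{f_2})$, take
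$$E'=\g_{1,1},\qquad\fl=\fa\oplus\g_{2,1},\qquad\fu=\text{a Lagrangian complement of $\fl$ in $S$}.$$
By part (4) of Proposition~\ref{prop:linear}, $\g^{(2)}_{\geqslant1}=\m\oplus\fu$ and $\m=E'\oplus\fl\oplus\g^{(2)}_{\geqslant2}$. This gives (a) and (c). Part (2) gives (b), and shows that $E'$ carries the same form as before. The resulting map $\theta'$ is $x\mapsto\psi_x$ on $\g_{1,1}$, zero on $\fl$ and $\chi_2$ on $\g^{(2)}_{\geqslant2}$. Since $\chi_2(\fl)=0$, again $\theta'=\theta_\m$. This gives the third arrow.

Hence $\Hgy^\bullet(\Cpx_0)\cong\Hgy^\bullet(\Cpx_{f_2})$ as graded vertex superalgebras. We conclude by Theorem~\ref{thm:KW}(2) for $f_2$.
\end{proof}

\subsection{Application to the conditions of Fasquel and Nakatsuka} \label{sub:FN}

We now drop the conditions \eqref{star}. Once degrees are doubled to match our convention, the conditions of \cite[Section 4]{FN25} imply the hypotheses of the next theorem, and the complex $\Cpx_0$ below is the one defined there.

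\begin{theorem}\label{thm:FN}
Assume that both good gradings are even, that $f_0\in\g_{0,-2}$, and that
$$\g^{(1)}_{\geqslant1}=\g_{++}\oplus\g_{2,0},\qquad\g^{(2)}_{\geqslant1}=\g_{++}\oplus\g_{0,2}.$$
Let $\Cpx_0$ be the complex \eqref{eq:C0} for $f=f_1$, $\n_0\defeq\g_{0,2}\cap\g^{f_1}$ and $\chi_0\defeq\chi_2|_{\n_0}$. For every $k$ in $\C$, there is an isomorphism of vertex algebras $\Hgy^\bullet(\Cpx_0)\cong\delta_{\bullet=0}\,\W^k(\g,f_2)$.
\end{theorem}

\begin{proof}
The hypotheses give $\g_{4,0}=\g_{0,4}=0$. So $\n_0$ is abelian, and the subalgebra $\n\defeq\g_{++}\oplus\g_{2,0}\oplus\g_{0,2}$ satisfies $[\n,\n]\subseteq\g_{++}$. The elements of $\n$ are nilpotent, since $\n$ lies in positive degrees for $H_1+H_2$.

On $\n$, the form $\omega\defeq\chi_2([\bullet,\bullet])$ equals $\chi_1([\bullet,\bullet])$. As the gradings are even, it can only pair $\g_{2,0}$ with $\g_{0,2}$. An element of either space is in its radical exactly when it commutes with $f_1$. Since $\ad f_1$ is injective on $\g_{2,0}$, the radical is $\g_{++}\oplus\n_0$.

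Choose a complement $\fc$ of $\n_0$ in $\g_{0,2}$. Then $E\defeq\g_{2,0}\oplus\fc$ is symplectic, and both summands are Lagrangian. Let $\pi:\n\to E$ be the projection along the radical. Since $\pi([\n,\n])=0$, the formula $\theta(x)\defeq\psi_{\pi(x)}+\chi_2(x)\One$ defines a reduction datum $(\n,E,\theta)$.

Apply Theorem~\ref{thm:cancel} to this datum twice, with $E'=0$. The choice $\fu=\fc$, $\fl=\g_{2,0}$, $\m=\g^{(1)}_{\geqslant1}\oplus\n_0$ yields $\widetilde\Cpx$. The choice $\fu=\g_{2,0}$, $\fl=\fc$, $\m=\g^{(2)}_{\geqslant1}$ yields $\Cpx_{f_2}$. In both cases $\theta'$ is the restriction of $\chi_2$. With Theorem~\ref{thm:total}, we obtain quasi-isomorphisms of dg vertex algebras
$$\Cpx_0\longrightarrow\widetilde\Cpx\longrightarrow\Cpx(\n,E,\theta)\longleftarrow\Cpx_{f_2},$$
and we conclude by Theorem~\ref{thm:KW}(2).
\end{proof}

\begin{remark}
Fasquel and Nakatsuka show that their conditions can be met for any two adjacent nilpotent orbits of $\mathfrak{sl}_n$ \cite[Section 6]{FN25}. Combined with their result, Theorem~\ref{thm:FN} gives reduction by stages for all such pairs at every level.
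\end{remark}

\begin{thebibliography}{KRW03}

\bibitem[ACF22]{ACF22}
T.~Arakawa, T.~Creutzig and B.~Feigin,
\emph{Urod algebras and translation of W-algebras},
Forum Math. Sigma 10 (2022); arXiv:2010.02427.

\bibitem[AKM15]{AKM15}
T.~Arakawa, T.~Kuwabara and F.~Malikov,
\emph{Localization of affine W-algebras},
Comm. Math. Phys. 335 (2015), 143--182.

\bibitem[BN25]{BN25}
D.~Butson and S.~Nair,
\emph{Inverse Hamiltonian reduction for affine W-algebras in type A},
arXiv:2508.18248.

\bibitem[dBT94]{dBT94}
J.~de Boer and T.~Tjin,
\emph{The relation between quantum W algebras and Lie algebras},
Comm. Math. Phys. 160 (1994), 317--332.

\bibitem[Fei84]{Fei84}
B.~Feigin,
\emph{The semi-infinite homology of Kac--Moody and Virasoro Lie algebras},
Russian Math. Surveys 39 (1984), no.~2, 155--156.

\bibitem[FF90]{FF90}
B.~Feigin and E.~Frenkel,
\emph{Quantization of the Drinfeld--Sokolov reduction},
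Phys. Lett. B 246 (1990), 75--81.

\bibitem[FN25]{FN25}
J.~Fasquel and S.~Nakatsuka,
\emph{Quantum Hamiltonian reductions for W-algebras},
arXiv:2512.18743.

\bibitem[GG02]{GG02}
W.~L.~Gan and V.~Ginzburg,
\emph{Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[GGS17]{GGS17}
R.~Gomez, D.~Gourevitch and S.~Sahi,
\emph{Generalized and degenerate Whittaker models},
Compos. Math. 153 (2017), 223--256.

\bibitem[GJ24]{GJ24}
N.~Genra and T.~Juillard,
\emph{Reduction by stages for finite W-algebras},
Math. Z. 308 (2024).

\bibitem[GJ25]{GJ25}
N.~Genra and T.~Juillard,
\emph{Reduction by stages for affine W-algebras},
arXiv:2501.04501.

\bibitem[GRS11]{GRS11}
D.~Ginzburg, S.~Rallis and D.~Soudry,
\emph{The descent map from automorphic representations of $\mathrm{GL}(n)$ to classical groups},
World Scientific, 2011.

\bibitem[KO79]{KO79}
T.~Kugo and I.~Ojima,
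\emph{Local covariant operator formalism of non-abelian gauge theories and quark confinement problem},
Prog. Theor. Phys. Suppl. 66 (1979), 1--130.

\bibitem[KRW03]{KRW03}
V.~Kac, S.-S.~Roan and M.~Wakimoto,
\emph{Quantum reduction for affine superalgebras},
Comm. Math. Phys. 241 (2003), 307--342.

\bibitem[KW04]{KW04}
V.~Kac and M.~Wakimoto,
\emph{Quantum reduction and representation theory of superconformal algebras},
Adv. Math. 185 (2004), 400--458; corrigendum, Adv. Math. 193 (2005), 453--455.

\bibitem[Mor14]{Mor14}
S.~Morgan,
\emph{Quantum Hamiltonian reduction of W-algebras and category $\mathcal{O}$},
PhD thesis, 2014; arXiv:1502.07025.

\bibitem[MR97]{MR97}
J.~O.~Madsen and E.~Ragoucy,
\emph{Secondary quantum Hamiltonian reductions},
Comm. Math. Phys. 185 (1997), 509--541.

\end{thebibliography}

\end{document}
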